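\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\LK}{\mathsf{LK}}
\newcommand{\LJ}{\mathsf{LJ}}
\newcommand{\BLK}{\mathsf{BLK}}
\newcommand{\BLJ}{\mathsf{BLJ}}
\DeclareMathOperator{\Prov}{Prov}
\newcommand{\Left}{\mathrm{L}}
\newcommand{\Right}{\mathrm{R}}
\newcommand{\no}[1]{\par\medskip #1.\ }
\renewcommand{\thesection}{\S\,\arabic{section}}

\title{Intuitionistic Logic inside Classical Logic,\\ by Forcing with Sequents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"odel translated intuitionistic propositional logic into the modal logic
$\mathsf{S4}$~\cite{God33}, and McKinsey and Tarski showed that the translation
is faithful~\cite{MT48}. For predicate logic this is due to Rasiowa and Sikorski
(see~\cite{RS63}) and, independently, to Maehara~\cite{Mae54}. We give a short,
self-contained proof of Maehara's main theorem. The underivable intuitionistic
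sequents serve as forcing conditions, and each of them refutes its own
translation. No cut elimination, completeness theorem, algebraic completion or
reverse translation is used.
\end{abstract}

A sequent $\Gamma\to C$ that cannot be derived in \emph{intuitionistic logic}
describes a situation which makes good sense in \emph{classical logic}: we have
proofs of the statements $\Gamma$, and we have no proof of $C$. Its two halves
behave differently. What has been proved stays proved, whereas the lack of a
proof may be temporary. To decide what is \emph{true} in this situation we may
therefore use both halves, but to decide what is \emph{provable} we may use only
$\Gamma$.

We turn this observation into a definition, and obtain from it the theorem of
Maehara~\cite{Mae54}. We work in \emph{predicate logic}, with Gentzen's calculi
$\LK$ and $\LJ$~\cite{Gen35} and Maehara's multi-succedent variant $\LJ'$. Adding
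the operator $\Prov$ (``provable'') to $\LK$ and $\LJ'$ gives the calculi $\BLK$
and $\BLJ$; the former is first-order $\mathsf{S4}$. A formula without $\Prov$
will be called \emph{pure}. The translation $A^b$ of $A$ is formed by prefixing
$\Prov$ to all its subformulas.

In \S\,1 we collect what is needed about $\LJ$.

In \S\,2 we say when an underivable sequent accepts or rejects a formula, and
check that $\BLK$ is sound for this interpretation.

In \S\,3 we show that an underivable sequent accepts $A^b$ exactly when $A$ is
derivable from its antecedent. This leads to the following result.

\medskip
\textit{Main theorem:}\footnote{See 3.6. From his 1.4 onwards Maehara writes
$\LJ$ for $\LJ'$. We keep the two calculi apart and prove the theorem for both.}
A sequent $\Gamma\to\Theta$ of pure formulas is intuitionistically derivable if
and only if $\Gamma^b\to\Theta^b$ is derivable in $\BLK$.

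\medskip
The equivalence of $\LJ$ and $\LJ'$ comes out of the same argument, and so does
Maehara's Theorem~3:

\medskip
\textit{Corollary:}\footnote{See 3.5. Here $\Prov$ may occur in $\Gamma$ and
$\Theta$.} Every sequent $\Gamma^b\to\Theta^b$ derivable in $\BLK$ is derivable
in $\BLJ$.

\medskip
Most proofs of the main theorem begin with a substantial preliminary result. The
proof-theoretic ones \cite{Mae54,TS00,Tes25} first eliminate cuts from a modal
calculus and then analyse the cut-free derivations. The semantic ones first prove
a completeness theorem, by completing a Lindenbaum algebra~\cite{RS63} or by
building a Kripke countermodel with witnesses for the quantifiers~\cite{Kri65}.
Below, the given finite sequent is already the counterexample, and it is never
enlarged to a saturated theory.

The simplest self-contained proof known to us, and the closest to ours, is that
of Flagg and Friedman~\cite{FF86}, with a simplification by
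Inou\'e~\cite{Ino23}. They choose a finite set $S$ of formulas and, for each
$E\in S$, translate modal formulas back into intuitionistic ones, using
$\neg_E A=A\supset E$ as negation and putting
\[
(\Prov M)^E=\neg_E\neg_E\bigwedge_{C\in S}M^C .
\]
From them we take the idea of treating a formula $E$ as falsum, letting the
modality vary $E$, and recovering $A$ by the choice $E=A$. (Its algebraic source
is Funayama's theorem; see~\cite{Fla85}.) Our clauses for the non-modal
connectives are a form of Cohen's forcing~\cite{Coh66}. Finite sets of formulas
are familiar as forcing conditions~\cite{BR70,Avi01}, and contexts together with
a varying goal formula occur in Ilik's models of intuitionistic
logic~\cite{Ili13}.

The simplification lies in making $E$ the succedent of a condition and discarding
the derivable sequents. Then ``leads to $E$'' becomes plain impossibility, and
$\vee$, $\exists$ and $\Prov$ need no double negation. This removes the set $S$,
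the reverse translations, the formal laws of relative double
negation,\footnote{Nine are listed in \cite[Lemma 1.3]{Ino23}.} and the induction
showing that each translated formula is equivalent to its double negation. The
propositional rules are checked all at once by truth tables. The introduction of
$\Prov$, which in their setting calls for nested double negations relative to
different formulas~\cite{PZ15}, is immediate. Our argument proceeds by
contraposition: it proves the full equivalence, but it does not describe a
transformation of $\BLK$-derivations, as the syntactic proofs do.

\medskip
We fix the calculi. The first-order language is arbitrary. Free variables $a$, of
which there are infinitely many, are distinct from bound variables $x$, and terms
$t$ contain no bound variables. We write $\supset$ for implication. The letters
$A,B,C,F$ stand for pure formulas and $M,N,G$ for arbitrary ones; Greek capitals
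stand for finite, possibly empty, sequences of formulas. The initial sequents are
$M\to M$. The \textit{structural rules} are thinning, contraction and exchange on
either side, and cut:
\[
\frac{\Gamma\to\Theta,M\qquad M,\Delta\to\Lambda}{\Gamma,\Delta\to\Theta,\Lambda}.
\]
The \textit{operational rules} are the following, where $i=1,2$.
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{llll}
{\wedge}\Left & \dfrac{M_i,\Gamma\to\Theta}{M_1\wedge M_2,\Gamma\to\Theta} &
{\wedge}\Right & \dfrac{\Gamma\to\Theta,M\quad\Gamma\to\Theta,N}{\Gamma\to\Theta,M\wedge N}\\
{\vee}\Left & \dfrac{M,\Gamma\to\Theta\quad N,\Gamma\to\Theta}{M\vee N,\Gamma\to\Theta} &
{\vee}\Right & \dfrac{\Gamma\to\Theta,M_i}{\Gamma\to\Theta,M_1\vee M_2}\\
{\supset}\Left & \dfrac{\Gamma\to\Theta,M\quad N,\Delta\to\Lambda}{M\supset N,\Gamma,\Delta\to\Theta,\Lambda} &
{\supset}\Right & \dfrac{M,\Gamma\to\Theta,N}{\Gamma\to\Theta,M\supset N}\\
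\neg\Left & \dfrac{\Gamma\to\Theta,M}{\neg M,\Gamma\to\Theta} &
\neg\Right & \dfrac{M,\Gamma\to\Theta}{\Gamma\to\Theta,\neg M}\\
\forall\Left & \dfrac{G(t),\Gamma\to\Theta}{\forall x\,G(x),\Gamma\to\Theta} &
\forall\Right & \dfrac{\Gamma\to\Theta,G(a)}{\Gamma\to\Theta,\forall x\,G(x)}\\
\exists\Left & \dfrac{G(a),\Gamma\to\Theta}{\exists x\,G(x),\Gamma\to\Theta} &
\exists\Right & \dfrac{\Gamma\to\Theta,G(t)}{\Gamma\to\Theta,\exists x\,G(x)}\\
\Prov\Left & \dfrac{M,\Gamma\to\Theta}{\Prov M,\Gamma\to\Theta} &
\Prov\Right & \dfrac{\Pi\to M}{\Pi\to\Prov M}
\end{array}
\]
In $\forall\Right$ and $\exists\Left$ the variable $a$ must be absent from the
lower sequent. In $\Prov\Right$ every formula of $\Pi$ must begin with $\Prov$.

All these rules together form $\BLK$. Requiring $\Theta$ to be empty in
${\supset}\Right$, $\neg\Right$ and $\forall\Right$ gives $\BLJ$. Restricting the
two calculi to pure formulas gives $\LK$ and $\LJ'$. Finally, $\LJ$ is $\LK$ with
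at most one formula in every succedent.

\section{Remarks on the Calculus $\LJ$.}

\no{1.1} We write $\vdash\Gamma\to\Lambda$ if this sequent is derivable in $\LJ$,
cuts being allowed. We have:
\[
\begin{array}{lcl}
\vdash\Gamma\to A\wedge B &\text{iff}& \vdash\Gamma\to A\text{ and }\vdash\Gamma\to B,\\
\vdash A\vee B,\Gamma\to\Lambda &\text{iff}& \vdash A,\Gamma\to\Lambda\text{ and }\vdash B,\Gamma\to\Lambda,\\
\vdash\Gamma\to A\supset B &\text{iff}& \vdash A,\Gamma\to B,\\
\vdash\Gamma\to\neg A &\text{iff}& \vdash A,\Gamma\to{},\\
\vdash\Gamma\to\forall x\,F(x) &\text{iff}& \vdash\Gamma\to F(t)\text{ for all terms }t,\\
\vdash\exists x\,F(x),\Gamma\to\Lambda &\text{iff}& \vdash F(t),\Gamma\to\Lambda\text{ for all terms }t.
\end{array}
\]
From right to left each line is one inference; in the last two, take a new
variable for $t$. From left to right, cut with the appropriate one of the
derivable sequents
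\begin{gather*}
A\wedge B\to A,\qquad A\wedge B\to B,\qquad A\to A\vee B,\qquad B\to A\vee B,\\
A\supset B,A\to B,\quad \neg A,A\to{},\quad \forall x\,F(x)\to F(t),\quad
F(t)\to\exists x\,F(x).
\end{gather*}

\no{1.2} A \emph{condition} is a sequent $\Delta\to\Lambda$ of pure formulas,
with at most one formula in $\Lambda$, which is not derivable in $\LJ$.

It lies \emph{over} $\Gamma$ if every formula of $\Gamma$ occurs in $\Delta$.

An \emph{extension} of a condition $\Gamma\to\Lambda$ is a condition over
$\Gamma$ with the \emph{same} succedent $\Lambda$. This relation is reflexive and
transitive.

\section{An Interpretation of the Symbol ``$\Prov$''.}

\no{2.1} We define, by recursion on the number of logical symbols in $M$, when a
condition \emph{accepts} $M$. Throughout, a condition is said to \emph{reject}
$M$ if none of its extensions accepts $M$. A condition $p$ with antecedent
$\Gamma$ accepts
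\begin{center}
\begin{tabular}{lcl}
a prime formula $A$ & iff & $\vdash\Gamma\to A$;\\
$M\wedge N$ & iff & $p$ accepts $M$ and accepts $N$;\\
$M\vee N$ & iff & $p$ accepts $M$ or accepts $N$;\\
$\exists x\,G(x)$ & iff & $p$ accepts some $G(t)$;\\
$\neg M$ & iff & no extension of $p$ accepts $M$;\\
$M\supset N$ & iff & no extension of $p$ accepts $M$ and rejects $N$;\\
$\forall x\,G(x)$ & iff & no extension of $p$ rejects any $G(t)$;\\
$\Prov M$ & iff & no condition over $\Gamma$ rejects $M$.
\end{tabular}
\end{center}
Only the last clause allows the succedent to change.

\no{2.2} Acceptance passes from a condition to its extensions: for prime formulas
by the structural rules, for $\wedge,\vee,\exists$ by induction, and for the
remaining four clauses by their form. Rejection passes to extensions by
definition. No condition both accepts and rejects a formula.

A condition that does not reject $M$ has an extension accepting $M$. Hence every
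condition has an extension which \emph{decides} $M$, that is, accepts or rejects
it.

\no{2.3} Read ``accepted'' as true and ``rejected'' as false. If $p$ decides the
immediate subformulas of $M\wedge N$, $M\vee N$, $M\supset N$ or $\neg M$, then
it decides that formula according to the classical truth table. Indeed, all
extensions of $p$ decide the subformulas as $p$ does. So the relevant clause of
2.1 holds for all extensions if the table gives true, and for none if it gives
false.

\no{2.4} A condition \emph{refutes} a sequent $\Gamma\to\Theta$ of arbitrary
formulas if it accepts every formula of $\Gamma$ and rejects every formula of
$\Theta$. Its extensions then do so too.

\medskip
\textbf{Theorem 1}: No condition refutes a $\BLK$-derivable sequent.

\no{2.41} \textit{Proof of Theorem 1.}

We show by induction on the derivation that no \emph{instance} of its end sequent
is refuted, an instance being obtained by substituting terms for free variables.
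For initial sequents this holds by 2.2. Now let $p$ refute an instance of the
lower sequent of an inference. We find a condition refuting an instance of an
upper sequent. The substitution is left out of the notation; it changes only in
2.414.

\no{2.411} For thinning, contraction and exchange, take $p$. For a cut, take an
extension of $p$ that decides the cut formula.

\no{2.412} For a rule of $\wedge,\vee,\supset$ or $\neg$, take an extension of
$p$ that decides the immediate subformulas of the principal formula. In each of
these rules, truth values which obey the truth table and falsify the lower
sequent falsify an upper sequent. Apply 2.3.

\no{2.413} For $\exists\Right$, the condition $p$ rejects $\exists x\,G(x)$ and
hence $G(t)$; take $p$. For $\forall\Left$ or $\Prov\Left$, it accepts
$\forall x\,G(x)$ or $\Prov M$, and hence does not reject $G(t)$ or $M$
respectively. Take an extension accepting that formula.

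\no{2.414} For $\exists\Left$, the condition $p$ accepts some $G(t)$. For
$\forall\Right$, it does not accept $\forall x\,G(x)$, so an extension of it
rejects some $G(t)$. In either case, change the substitution so that it sends $a$
to $t$. Since $a$ is absent from the lower sequent, the other formulas are
unaffected, and this instance of the upper sequent is refuted.

\no{2.415} For $\Prov\Right$, the condition $p$ does not accept $\Prov M$, so
some condition $q$ over the antecedent of $p$ rejects $M$. Any condition over the
antecedent of $q$ also lies over that of $p$. Hence $q$ accepts every formula
$\Prov N$ that $p$ accepts, and so refutes $\Pi\to M$. \hfill$\square$

\section{The Translation Theorems}

\no{3.1} Maehara's translation can be written $A^b=\Prov A^-$, where $A^-=A$ for
prime $A$, and
\[
(B\circ C)^-=B^b\circ C^b,\qquad(\neg B)^-=\neg B^b,\qquad
(Qx\,F(x))^-=Qx\,F^b(x)
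\]
for $\circ\in\{\wedge,\vee,\supset\}$ and $Q\in\{\forall,\exists\}$. It preserves
free variables and commutes with the substitution of terms. Sequences are
translated formula by formula.

\no{3.2} Here are three ways in which a formula $M$ may represent a pure formula
$A$.
\begin{itemize}
\item[(I)] Each condition $\Gamma\to\Lambda$ accepts $M$ iff $\vdash\Gamma\to A$.
\item[(II)] Each condition $\Gamma\to\Lambda$ rejects $M$ iff
$\vdash A,\Gamma\to\Lambda$.
\item[(III)] For each pure $\Gamma$, some condition over $\Gamma$ rejects $M$ iff
$\nvdash\Gamma\to A$.
\end{itemize}

\textbf{Lemma}: (I) implies (II), and (II) implies (III).

\no{3.21} \textit{Proof.} Assume (I), and let $\Gamma\to\Lambda$ be a condition.
If $A,\Gamma\to\Lambda$ is underivable, it is an extension accepting $M$. If it
is derivable, no extension $\Delta\to\Lambda$ accepts $M$, since
$\vdash\Delta\to A$ would give $\vdash\Delta\to\Lambda$ by a cut.

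Assume (II). If $\Gamma\to A$ is underivable, it is a condition over $\Gamma$
rejecting $M$. If it is derivable, no condition $\Delta\to\Lambda$ over $\Gamma$
rejects $M$, since $\vdash A,\Delta\to\Lambda$ would give
$\vdash\Delta\to\Lambda$ by a cut. \hfill$\square$

\no{3.3} \textbf{Theorem 2}: For every pure formula $A$, the pair $(A^b,A)$
satisfies (I), (II) and (III).

\no{3.31} \textit{Proof of Theorem 2.}

We use induction on the number of logical symbols in $A$. It suffices to prove
\emph{any one} of the three properties for $(A^-,A)$. The lemma then gives (III)
for $(A^-,A)$, the clause for $\Prov$ turns this into (I) for $(A^b,A)$, and the
lemma gives the rest.

\no{3.311} \textit{Prime formulas and conjunction: property} (I). For prime $A$
this is the definition. A condition $\Gamma\to\Lambda$ accepts $B^b\wedge C^b$
iff $\vdash\Gamma\to B$ and $\vdash\Gamma\to C$, by (I) for $B$ and $C$. Apply
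1.1.

\no{3.312} \textit{Disjunction and existence: property} (II). By 2.1, a condition
$\Gamma\to\Lambda$ rejects $B^b\vee C^b$ iff it rejects both $B^b$ and $C^b$. By
(II) for $B$ and $C$, this means $\vdash B,\Gamma\to\Lambda$ and
$\vdash C,\Gamma\to\Lambda$. Likewise it rejects $\exists x\,F^b(x)$ iff it
rejects every $F^b(t)$, that is, iff $\vdash F(t),\Gamma\to\Lambda$ for all $t$.
Apply 1.1.

\no{3.313} \textit{Negation, implication and generality: property} (III). In
these cases the clause for accepting $A^-$ forbids extensions of a certain kind.
Call conditions of that kind \emph{obstacles}. By 2.2 every extension of an
obstacle is an obstacle, so an obstacle rejects $A^-$. Conversely, a condition
rejecting $A^-$ does not accept it, and so extends to an obstacle. We must
therefore show that there is an obstacle over $\Gamma$ iff $\nvdash\Gamma\to A$.

For $A=\neg B$, an obstacle is a condition $\Delta\to\Lambda$ accepting $B^b$,
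which by (I) means $\vdash\Delta\to B$. If $B,\Gamma\to{}$ is underivable, it is
an obstacle over $\Gamma$. If it is derivable, there is none, since a cut would
give $\vdash\Delta\to\Lambda$.

For $A=B\supset C$, an obstacle is a condition $\Delta\to\Lambda$ accepting $B^b$
and rejecting $C^b$, which by (I) and (II) means $\vdash\Delta\to B$ and
$\vdash C,\Delta\to\Lambda$. If $B,\Gamma\to C$ is underivable, it is an obstacle
over $\Gamma$. If it is derivable, there is none, since two cuts would give
$\vdash\Delta\to\Lambda$.

For $A=\forall x\,F(x)$, an obstacle is a condition rejecting some $F^b(t)$. By
(III) there is one over $\Gamma$ iff $\nvdash\Gamma\to F(t)$ for some $t$.

In each case 1.1 gives the required equivalence. \hfill$\square$

\no{3.4} Let $\Theta^\ast$ be the disjunction of the formulas of $\Theta$, and
let it be empty if $\Theta$ is empty.

\medskip
\textbf{Theorem 3}: For pure $\Gamma$ and $\Theta$ the following are equivalent.
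\begin{itemize}
\item[(a)] $\Gamma\to\Theta^\ast$ is $\LJ$-derivable.
\item[(b)] $\Gamma\to\Theta$ is $\LJ'$-derivable.
\item[(c)] $\Gamma^b\to\Theta^b$ is $\BLJ$-derivable.
\item[(d)] $\Gamma^b\to\Theta^b$ is $\BLK$-derivable.
\end{itemize}

\no{3.41} \textit{Proof of Theorem 3.} The first three implications are the usual
routine ones.

\no{3.411} (a) implies (b). Every $\LJ$-derivation is an $\LJ'$-derivation. If
$\Theta$ is non-empty, cut with $\Theta^\ast\to\Theta$, which is obtained from
initial sequents by structural rules and ${\vee}\Left$.

\no{3.412} (b) implies (c). We may assume that every right operational inference
has just one formula in its lower succedent. For ${\supset}\Right$, $\neg\Right$
and $\forall\Right$ this is prescribed. Any use of ${\wedge}\Right$,
${\vee}\Right$ or $\exists\Right$ can be replaced by structural inferences,
cutting with the $\LJ$-derivable sequent
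\[
A,B\to A\wedge B,\qquad A_i\to A_1\vee A_2\qquad\text{or}\qquad
F(t)\to\exists x\,F(x).
\]
Now translate every sequent of the derivation. Initial sequents and structural
inferences keep their form. Where an operational rule introduced $A$, the same
rule applied to the translated upper sequents introduces $A^-$. Follow it by
$\Prov\Left$ or $\Prov\Right$ to obtain $A^b$. The use of $\Prov\Right$ is
permitted because $A^-$ is alone in the succedent and all translated formulas
begin with $\Prov$.

\no{3.413} (c) implies (d), as every $\BLJ$-derivation is a $\BLK$-derivation.

\no{3.414} (d) implies (a). Suppose that $\Gamma\to\Theta^\ast$ is not
$\LJ$-derivable. Then it is a condition. By Theorem~2 it accepts $A^b$ for each
$A$ in $\Gamma$, since $\vdash\Gamma\to A$, and it rejects $B^b$ for each $B$ in
$\Theta$, since $\vdash B,\Gamma\to\Theta^\ast$. Thus it refutes
$\Gamma^b\to\Theta^b$, which by Theorem~1 is not $\BLK$-derivable.
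\hfill$\square$

\no{3.5} Maehara extends the translation to all formulas by
$(\Prov M)^b=\Prov\Prov M^b$.

\medskip
\textbf{Corollary}: For arbitrary $\Gamma$ and $\Theta$, if $\Gamma^b\to\Theta^b$
is derivable in $\BLK$, then it is derivable in $\BLJ$.

\no{3.51} \textit{Proof.} Write $M\equiv N$ if $\BLJ$ derives $M\to N$ and
$N\to M$. Each logical symbol, including $\Prov$, respects $\equiv$, by its left
and right rules. Also $\Prov\Prov M^b\equiv M^b$, because $M^b$ begins with
$\Prov$. By induction, $M^b\equiv(\overline M)^b$, where $\overline M$ is $M$
with every $\Prov$ erased. Cuts therefore reduce the claim to the case of pure
$\Gamma$ and $\Theta$, which is contained in Theorem~3. \hfill$\square$

\no{3.6} The equivalence of (a), (b) and (d) in Theorem~3 is the result announced
at the outset.

\medskip
\textbf{Main Theorem}: Let $\Gamma$ and $\Theta$ be finite sequences of
first-order formulas without $\Prov$. Then
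\[
\Gamma^b\to\Theta^b
\]
is derivable in $\BLK$ if and only if
\[
\Gamma\to\Theta
\]
is derivable in $\LJ'$, and also if and only if $\Gamma\to\Theta^\ast$ is
derivable in $\LJ$.

\end{document}
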